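\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\field}{{\bf F}}
\newcommand{\zp}{{\bf Z}/p}
\newcommand{\low}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{td}

\title[Coinvariants and Noether numbers]{Coinvariants and Noether numbers for modular representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

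\begin{abstract}
We study the Noether number and the top degree of the coinvariants for modular representations of an arbitrary finite group $G$. Suppose that a Sylow $p$-subgroup $P$ has order $p^r$ and a fixed space of dimension $d$, with $(p,d)\ne(2,1)$. We prove that both numbers are at most
$$|G|-|P|+dr(p^r-p^{r-1})+(p-2)(p^r-1)/(p-1).$$
For $p$ odd, free modules come within $|G|-|P|$ of this bound. The bound is therefore attained for every $p$-group of odd order and every $d$, which extends the ``$2p-3$ theorem'' from $\zp$ to all of these groups. A second bound improves the general degree bound of Symonds, replacing $|G|-1$ by $|P|-1$ as the coefficient of the dimension. We also show that, as in the non-modular case, the Noether number exceeds the top degree of the coinvariants by at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting linearly on a vector space $V$ of finite dimension $n>0$ over a field $\field$ of characteristic $p>0$. The representation is {\it modular} when $p$ divides $|G|$. We write $S:=\field[V]$ for the symmetric algebra on $V^*$ and $S^G$ for the subring of {\it invariants}. The largest degree in a minimal homogeneous generating set for $S^G$ is the {\it Noether number} $\beta(V)$. The invariants without constant term generate the {\it Hilbert ideal} of $S$, and the quotient of $S$ by this ideal is the ring of {\it coinvariants} $\field[V]_G$. For a finite dimensional graded vector space $M$, the {\it top degree} $\td(M)$ is the largest $\ell$ with $M_\ell\ne0$.

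In characteristic zero Noether \cite{noether} proved that $\beta(V)\le|G|$. Fleischmann \cite{fl} and Fogarty \cite{fog} extended this to all non-modular representations, for which one has
\begin{equation}\label{nonmod}
\beta(V)\le\td(\field[V]_G)+1\le|G|.
\end{equation}
The first inequality comes from averaging over the group. In the modular case averaging is not available, and neither $\beta(V)$ nor $\td(\field[V]_G)$ is bounded in terms of $G$ alone (see Richman \cite{richman} and Kohls \& Sezer \cite{ks}). To our knowledge, the best general bound until now has been the theorem of Symonds \cite{sym:reg} that $\beta(V)\le n(|G|-1)$ for $n,|G|>1$. For permutation representations G\"obel \cite{gobel} proved that $\beta(V)\le\max\{n,\binom n2\}$.

Much more is known for the cyclic group $\zp$. Sezer \& Shank \cite{ss} computed the coinvariants for several families of representations and used the top degree to bound the Noether number. They conjectured that the top degree is $2p-3$ for every indecomposable representation of dimension at least four. This was proved by Fleischmann, Sezer, Shank \& Woodcock \cite{fssw}, who found the Noether numbers of all modular representations of $\zp$. For a sum of $d$ non-trivial indecomposables, one of which has dimension at least four, the value is $d(p-1)+p-2$. Beyond $\zp$ there are results for particular representations of ${\bf Z}/p^2$ \cite{sw}, of the Klein four group \cite{ss:klein} and of elementary abelian groups \cite{elmer}. In this paper we treat all representations of all finite groups.

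From now on $P$ denotes a Sylow $p$-subgroup of $G$, of order $p^r$, and $d:=\dim V^P$. Define
$$\tau(r,d):=dr(p^r-p^{r-1})+(p-2)\frac{p^r-1}{p-1}.$$
Our main result (Theorem~\ref{mainthm}) is that, for every modular representation with $(p,d)\ne(2,1)$,
$$\max\{\beta(V),\td(\field[V]_G)\}\le|G|-|P|+\tau(r,d).$$
Conversely, if $p$ is odd and $V$ is a free $\field G$-module, then both $\beta(V)$ and $\td(\field[V]_G)$ are at least $\tau(r,d)$ (Theorem~\ref{lowthm}). Write $mV$ for the sum of $m$ copies of $V$. It follows that, for $p$ odd and every group $G$ of order $p^r>1$,
$$\beta(m\field G)=\td(\field[m\field G]_G)=\tau(r,m).$$
Note that $\tau(1,1)=2p-3$, and that the answer depends only on the order of the group. For the regular representation it is asymptotic to $(1-1/p)|G|\log_p|G|$ as $r$ grows, whereas the earlier bounds are quadratic in $|G|$. For $2$-groups and $m\ge2$ we find the top degree exactly, but the Noether number only to within one.

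We also give a bound which takes account of the other fixed spaces. For a chain of subgroups $\cC:\ 1=L_0<L_1<\cdots<L_s=P$, put
$$w(\cC):=\sum_{i=1}^s(|L_i|-|L_{i-1}|)\dim V^{L_i},$$
and let $w(V)$ be the maximum of $w(\cC)$ over all chains. We prove that $\beta(V)\le\max\{|G|,|G|-2+w(V)\}$. In particular, for every representation,
$$\beta(V)\le|G|+\sum_{1\ne g\in P}\dim V^g\le|G|+n(|P|-1).$$
For $P=1$ this is Noether's bound.

The upper bounds are obtained from modular versions of the two inequalities in \eqref{nonmod}. In Section~\ref{topsec} we bound the top degree, using products of linear forms which lie in the Hilbert ideal. In Section~\ref{covsec} we show that the top degree bounds the degrees of the generators of every module of covariants. As a consequence, the first inequality in \eqref{nonmod} holds with no hypothesis on the characteristic. It was known that the top degree bounds the degrees of the indecomposable transfers \cite{ss,ks}; the difficulty lies with the remaining invariants. Section~\ref{noethsec} combines these results and Section~\ref{freesec} contains the lower bounds.

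None of the degrees we consider changes under field extension, so we assume that $\field$ is algebraically closed. We do not assume that $V$ is faithful. The notation $L<K$ means that $L$ is a proper subgroup of $K$. For $L\le K$, the {\it relative transfer} $\Tr_L^K:=\sum_{g\in K/L}g$ maps the $L$-fixed points of an $\field K$-module to the $K$-fixed points. We write $J_L$ for the ideal of polynomials vanishing on $V^L$. It is generated by the linear forms $X-gX$ with $X\in V^*$ and $g$ running over any generating set of $L$. For a graded algebra $A$, the ideal spanned by the elements of positive degree is $A_+$. Background on invariant theory can be found in Benson \cite{benson} or Derksen \& Kemper \cite{dk}, and background on local cohomology in Brodmann \& Sharp \cite{bs}.

\section{The top degree of the coinvariants}\label{topsec}

In this section we bound the top degree using only invariants of low degree. Let $\low_G$ be the ideal of $S$ generated by the homogeneous $G$-invariants of degrees $1,\ldots,|G|$. Since $X\in V^*$ is a root of $\prod_{g\in G}(T-gX)$, we have $X^{|G|}\in\low_G$. Thus $S/\low_G$ is finite dimensional. It has $\field[V]_G$ as a quotient.

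\begin{theorem}\label{topthm}
Suppose that $p$ divides $|G|$.

\noindent (i) $\td(S/\low_G)\le|G|-2+w(V)$.

\noindent (ii) If $(p,d)\ne(2,1)$, then $\td(S/\low_G)\le|G|-|P|+\tau(r,d)$.
\end{theorem}

The proof is completed after Lemma~\ref{chainlem}. The first two lemmas use variants of the identity in Benson's version of Fogarty's argument (see \cite{fog} or \cite[3.8.1]{dk}).

\begin{lemma}\label{sylowlem}
For every finite group $G$, $\td(S/\low_G)\le|G|-|P|+\td(S/\low_P)$.
\end{lemma}
\begin{proof}
Let $c_1,\ldots,c_k$ represent the left cosets of $P$, and let $f_1,\ldots,f_k$ be homogeneous $P$-invariants with degrees between $1$ and $|P|$. The polynomial
$$\sum_{i=1}^k\prod_{j=1}^k(T_j-c_if_j)\in S^G[T_1,\ldots,T_k]$$
vanishes at $T_j=c_jf_j$. The coefficient of $T_1\cdots T_k$ is $k$, which is non-zero in $\field$, and the other coefficients lie in $\low_G$. Hence $\prod_jc_jf_j\in\low_G$.

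Put $\fa_j:=\prod_{i\le j}c_i(\low_P)$, so that $\fa_0=S$ and $\fa_k\subseteq\low_G$. Each quotient $\fa_{j-1}/\fa_j$ is a module over $S/c_j(\low_P)\cong S/\low_P$, generated in degrees at most $(k-1)|P|=|G|-|P|$. The result follows.
\end{proof}

For a subset $C\subseteq P$ and $X\in V^*$, define
$$\psi_C(X):=\prod_{g\in C}(X-gX),$$
and let $\fn_C$ be the ideal generated by $\{\psi_C(X)\mid X\in V^*\}$. If $B_1,\ldots,B_k$ are disjoint subsets of $C$, then $\fn_C\subseteq\fn_{B_1}\cdots\fn_{B_k}$. An empty product of ideals is $S$.

\begin{lemma}\label{prodlem}
Suppose $L<P$, and let $C_1,\ldots,C_k$ be the right cosets of $L$ in $P$ other than $L$. Then $\fn_{C_1}\cdots\fn_{C_k}\subseteq\low_P$.
\end{lemma}
\begin{proof}
Take $X_1,\ldots,X_k\in V^*$ and put
$$\Phi:=\prod_{j=1}^k\prod_{g\in C_j}(T_j-gX_j)\in S^L[T_1,\ldots,T_k].$$
The coefficients of $\Tr_L^P(\Phi)$ are homogeneous $P$-invariants of degree less than $|P|$. The only one of degree zero is $[P:L]=0$. Therefore substituting $T_j=X_j$ in $\Tr_L^P(\Phi)$ gives an element of $\low_P$. If $h\in P\setminus L$, then $h^{-1}\in C_j$ for some $j$, and $T_j-X_j$ divides $h\Phi$. Thus only the summand $\Phi$ survives the substitution, and it gives $\prod_j\psi_{C_j}(X_j)$.
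\end{proof}

Part (i) of the next lemma is enough for Theorem~\ref{topthm}(i). Part (ii) produces the exact constant in Theorem~\ref{topthm}(ii).

\begin{lemma}\label{exlem}
Let $L<P$ have order $q$ and let $C=Lc$ be a right coset. Put $L':=\langle L,c\rangle$ and $\delta:=\dim V^L-\dim V^{L'}$. Let $B_1,\ldots,B_k$, with $k\ge0$, be disjoint non-empty subsets of $C$, each of size at most $q/2$. Put $\fb:=\fn_{B_1}\cdots\fn_{B_k}$ and $a:=\sum_\nu|B_\nu|$. For an integer $\mu\ge0$, we have
$$J_{L'}^{\mu}\fb\subseteq\fn_C+J_L\fb$$
in each of the following cases:

\noindent (i) $\mu>(q-1)\delta$;

\noindent (ii) $\delta\ge2$ and $\mu+a>(q-1)\delta$.
\end{lemma}
\begin{proof}
Choose $X_1,\ldots,X_\delta\in V^*$ so that the forms $Y_i:=X_i-cX_i$ generate $J_{L'}$ modulo $J_L$. It is enough to show that $Y^\alpha\fb\subseteq\fn_C+J_L\fb$ for every monomial $Y^\alpha$ of degree $\mu$ in the $Y_i$.

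For $g\in C$ and $X\in V^*$ we have $gX\equiv cX$ modulo $J_L$. Thus, for $B\subseteq C$, each $\psi_B(X)$ is congruent modulo $J_L$ to a form of degree $|B|$ in the $Y_i$, and $\psi_B(X_i)\equiv Y_i^{|B|}$. In case (i), $Y^\alpha$ is divisible by some $Y_i^q$. Since $Y_i^q\in\fn_C+J_L$, the result follows.

For case (ii) we work modulo $J_L\fb$ and consider an element $Y^\alpha f_1\cdots f_k$, where each $f_\nu$ has the form $\psi_{B_\nu}(X)$. Let $\ov f_\nu$ be the form in the $Y_i$ congruent to $f_\nu$ modulo $J_L$. Then
\begin{equation}\label{exchange}
Y_i^{|B_\nu|}f_\nu\equiv\psi_{B_\nu}(X_i)f_\nu\equiv\ov f_\nu\,\psi_{B_\nu}(X_i)\pmod{J_L\fn_{B_\nu}}.
\end{equation}
Since $a\le q$ and $\delta\ge2$, we have
$$\mu>(q-1)\delta-q\ge(q/2-1)\delta\ge(|B_\nu|-1)\delta.$$
Hence every monomial of degree $\mu$ in the $Y_i$ is divisible by some $Y_i^{|B_\nu|}$. Applying \eqref{exchange} for $\nu=1,\ldots,k$ in turn, we express our element as a linear combination of elements
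$$Y^\alpha\prod_{\nu=1}^k\psi_{B_\nu}(X_{i_\nu})\qquad\text{with }\deg(Y^\alpha)=\mu.$$

To an element of this form attach the monomial $Y^\alpha\prod_\nu Y_{i_\nu}^{|B_\nu|}$. This monomial has degree $\mu+a>(q-1)\delta$, so it is divisible by $Y_i^q$ for some $i$. Fix this $i$. If $i_\nu\ne i$, then $\alpha_i\ge q-(a-|B_\nu|)\ge|B_\nu|$, and we may use \eqref{exchange} to replace $i_\nu$ by $i$. The result is an element of the same form with the same attached monomial. We may therefore assume that $i_\nu=i$ for all $\nu$, and then $\alpha_i\ge q-a$. Let $B_0$ be the complement of $B_1\cup\cdots\cup B_k$ in $C$. Replacing $Y_i^{q-a}$ by $\psi_{B_0}(X_i)$ shows that the element is congruent to a multiple of $\psi_C(X_i)$.
\end{proof}

\begin{lemma}\label{chainlem}
Suppose $P\ne1$. There is a chain $\cC:\ 1=L_0<\cdots<L_s=P$ such that
$$\td(S/\low_P)\le|P|-1+w(\cC)-\sum_{i\in\Sigma}|L_i|,$$
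where $\Sigma$ consists of $0$ and those $i<s$ with $\dim V^{L_i}-\dim V^{L_{i+1}}\ge2$.
\end{lemma}
\begin{proof}
Put $t:=\td(S/\low_P)$. Choose $\fq$ maximal among the homogeneous ideals which contain $\low_P$ and do not contain $S_t$. We consider triples $(L,u,\cB)$ in which $L\le P$, the element $u\in S$ is homogeneous, and $\cB$ is a set of pairwise disjoint subsets of $P\setminus L$, each a right coset of some proper subgroup of $L$. Write $\fn_{\cB}:=\prod_{B\in\cB}\fn_B$. We call the triple {\it admissible} if
$$u\fn_{\cB}\not\subseteq\fq\qquad\text{and}\qquad uJ_L\fn_{\cB}\subseteq\fq.$$
The triple $(1,1,\emptyset)$ is admissible. Given an admissible triple with $L\ne P$, we construct one with a larger subgroup.

Put $q:=|L|$ and let $C_1,\ldots,C_k$ be as in Lemma~\ref{prodlem}. Each member of $\cB$ has size at most $q/2$ and lies in exactly one $C_j$. Let $\fb_j$ be the product of the $\fn_B$ with $B\in\cB$ and $B\subseteq C_j$. Since $\fn_{C_j}\subseteq\fb_j$, the ideals
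$$u\,\fn_{C_1}\cdots\fn_{C_j}\fb_{j+1}\cdots\fb_k\qquad(j=0,\ldots,k)$$
form a decreasing sequence. The first is $u\fn_{\cB}$, which is not contained in $\fq$. The last is contained in $\fq$ by Lemma~\ref{prodlem}. Take the least $j$ for which the ideal is contained in $\fq$, and put
$$C:=C_j=Lc,\qquad\fb:=\fb_j,\qquad\fc:=\fn_{C_1}\cdots\fn_{C_{j-1}}\fb_{j+1}\cdots\fb_k.$$
As $\fc\fb\subseteq\fn_{\cB}$, we have
$$u\fc\fb\not\subseteq\fq\qquad\text{and}\qquad u\fc(\fn_C+J_L\fb)\subseteq\fq.$$
Define $L'$, $\delta$ and $a$ as in Lemma~\ref{exlem}, and let $\mu\ge0$ be the largest integer with $u\fc J_{L'}^{\mu}\fb\not\subseteq\fq$. Put $\varepsilon:=1$ if $L=1$ or $\delta\ge2$, and $\varepsilon:=0$ otherwise. Note that $a\le q$, and that $a=0$ if $L=1$. Therefore Lemma~\ref{exlem} gives
$$\mu+a\le(q-1)\delta+q-\varepsilon q.$$

Each $C_i$ is either contained in $L'$ or disjoint from $L'$. Sorting the factors of $\fc$ accordingly, write $\fc=\fc'\fn_{\cB'}$. Here $\fc'$ comes from the cosets inside $L'$ other than $L$ and $C$, so it is generated in degree at most $|L'|-2q$. The members of $\cB'$ are pairwise disjoint subsets of $P\setminus L'$, and each is a right coset of a subgroup of $L$. Choose a homogeneous generator $v$ of $\fc'J_{L'}^{\mu}\fb$, of degree at most $|L'|-2q+\mu+a$, with $uv\fn_{\cB'}\not\subseteq\fq$. By the maximality of $\mu$, the triple $(L',uv,\cB')$ is admissible. Moreover
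\begin{equation}\label{step}
\deg(v)\le|L'|-|L|+(|L|-1)\delta-\varepsilon|L|.
\end{equation}

Repeating the construction gives a chain $\cC$ and an admissible triple $(P,u,\emptyset)$. Put $e_i:=\dim V^{L_i}$ and $e_{s+1}:=0$. By the maximality of $\fq$, the cyclic module $(uS+\fq)/\fq$ is non-zero in degree $t$. It is annihilated by $J_P$. For each $X\in V^*$ it is also annihilated by $\prod_{g\in P}gX$, which is congruent to $X^{|P|}$ modulo $J_P$. Hence $t\le\deg(u)+(|P|-1)e_s$. Summing \eqref{step} over the chain gives
$$t\le|P|-1+\sum_{i=0}^s(|L_i|-1)(e_i-e_{i+1})-\sum_{i\in\Sigma}|L_i|.$$
Summation by parts identifies the first sum with $w(\cC)$.
\end{proof}

Since $0\in\Sigma$, part (i) of Theorem~\ref{topthm} follows from Lemmas~\ref{sylowlem} and \ref{chainlem}.

For part (ii), it is enough by Lemma~\ref{sylowlem} to show that $\td(S/\low_P)\le\tau(r,d)$. The socle of the $\field P$-module $V$ is $V^P$, so its injective hull is $d\field P$. Restriction from $\field[d\field P]$ to $\field[V]$ is surjective and takes $P$-invariants to $P$-invariants. We may therefore assume that $V=d\field P$. Then $\dim V^L=d[P:L]$ for all $L\le P$. The hypothesis $(p,d)\ne(2,1)$ gives $d(p-1)\ge2$, so $\Sigma=\{0,\ldots,s-1\}$.

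Put $D:=d(p^r-p^{r-1})$. A step in the chain from order $p^a$ to order $p^b$ contributes
$$dp^r(1-p^{a-b})-p^a=(D-p^a)+\sum_{a<j<b}Dp^{a-j}$$
to $w(\cC)-\sum_{i\in\Sigma}|L_i|$. Since $d(p-1)^2\ge p$, for $a<j<b$ we have
$$D-Dp^{a-j}\ge d(p-1)^2p^{r-2}\ge p^{r-1}\ge p^j.$$
Thus the contribution is at most $\sum_{a\le j<b}(D-p^j)$, and
$$\td(S/\low_P)\le p^r-1+rD-\frac{p^r-1}{p-1}=\tau(r,d).$$
This proves Theorem~\ref{topthm}.

\section{The generators for a module of covariants}\label{covsec}

In this section we pass from generators for $S$ to generators for $S^G$. We treat all modules of covariants $(S\otimes W)^G$ at the same time. The module $W$ is always finite dimensional and placed in degree zero.

\begin{theorem}\label{covthm}
Let $A$ be a graded subalgebra of $S^G$ such that $S/A_+S$ is finite dimensional, with top degree $t$. For every $\field G$-module $W$, the $A$-module $(S\otimes W)^G$ is generated in degrees at most $t$.
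\end{theorem}

If $W=\field$ and $A$ is generated by a homogeneous system of parameters, this is the bound of Symonds \cite{sym:reg} on the degrees of secondary invariants. Degree bounds for the covariants of $\zp$ were found by Elmer \& Sezer \cite{es}.

The proof follows Lemma~\ref{genlem}. Fix a subgroup $K\le P$, and put $J:=J_K$ and $e:=\dim V^K$. Let $B$ be the image of $S^K$ in $\field[V^K]=S/J$. For an $\field K$-module $U$, define the {\it Brauer quotient}
$$U[K]:=U^K\Big/\sum_{L<K}\Tr_L^K(U^L).$$
Our first lemma rests on the known fact that a graded subalgebra which is stable under translations is generated by additive forms (compare Hironaka \cite{hironaka}). We include the argument.

\begin{lemma}\label{addlem}
There are a basis $x_1,\ldots,x_e$ for $(V^K)^*$ and powers $q_1,\ldots,q_e$ of $p$ such that $B=\field[x_1^{q_1},\ldots,x_e^{q_e}]$.
\end{lemma}
\begin{proof}
Translation by $v\in V^K$ commutes with the action of $K$, so it preserves $S^K$ and $B$. Write $f(x+v)=\sum_\gamma v^\gamma\partial^{(\gamma)}f(x)$, where the $\partial^{(\gamma)}$ are the Hasse derivatives. Since $\field$ is infinite, each $\partial^{(\gamma)}$ preserves $B$.

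The sets $U_j:=\{x\in(V^K)^*\mid x^{p^j}\in B\}$, for $j\ge0$, form an increasing sequence of subspaces. Restricting the products $\prod_{g\in K}gX$ to $V^K$ shows that their union is $(V^K)^*$. Choose a basis $x_1,\ldots,x_e$ which contains a basis for each $U_j$, and let $q_i$ be the least power of $p$ with $x_i^{q_i}\in B$. The subalgebra $B':=\field[x_1^{q_1},\ldots,x_e^{q_e}]$ of $B$ is spanned by monomials, and it contains $x^{p^j}$ for every $x\in U_j$.

Suppose that $f\in B\setminus B'$ is homogeneous of least degree. We may assume that no monomial appearing in $f$ lies in $B'$. Let $x^\alpha$ appear in $f$. For some $i$, the largest power $p^j$ dividing $\alpha_i$ is less than $q_i$. Write $x^\alpha=x^\gamma x_i^{p^j}$. Since $\binom{\alpha_i}{p^j}\ne0$ in $\field$, the monomial $x_i^{p^j}$ appears in $\partial^{(\gamma)}f$. Hence $\partial^{(\gamma)}f\in B\setminus B'$, and the choice of $f$ forces $\gamma=0$. Thus $\deg(f)=p^j$ and $f$ is a linear combination of $x_1^{p^j},\ldots,x_e^{p^j}$. Since $\field$ is perfect, $f=x^{p^j}$ for some $x\in U_j$. This gives $f\in B'$, a contradiction.
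\end{proof}

Put $Q:=q_1+\cdots+q_e$. Lift $x_i$ to $X_i\in V^*$, and let $Y_1,\ldots,Y_{n-e}$ be a basis for the linear forms in $J$. Choose homogeneous $N_i\in S^K$ with $N_i\equiv X_i^{q_i}$ modulo $J$. Then $\field[N]:=\field[N_1,\ldots,N_e]$ maps isomorphically onto $B$. Let $S^\flat_{(j)}$ be the span of the monomials $X^\alpha Y^\gamma$ with $\alpha_i<q_i$ for all $i$ and $|\gamma|\ge j$, and put $S^\flat:=S^\flat_{(0)}$. The span of the $Y_i$ is $K$-stable and contains $gX_i-X_i$ for $g\in K$. Hence each $S^\flat_{(j)}$ is an $\field K$-submodule of $S$. The following is a filtered form of the familiar division by norms (see, for example, \cite{hk} or \cite{elmer}).

\begin{lemma}\label{declem}
For $j\ge0$, multiplication gives an isomorphism of graded $\field K$-modules $\field[N]\otimes S^\flat_{(j)}\to J^j$.
\end{lemma}
\begin{proof}
Consider the products $N^\lambda X^\alpha Y^\gamma$ with $\alpha_i<q_i$ for all $i$. Modulo $J^{|\gamma|+1}$, such a product is the monomial $Y^\gamma\prod_iX_i^{\lambda_iq_i+\alpha_i}$. Thus the products with $|\gamma|=j$ give a basis for $J^j/J^{j+1}$. The $J$-adic filtration is finite in each degree, so the products with $|\gamma|\ge j$ form a basis for $J^j$.
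\end{proof}

For a finitely generated graded $S^K$-module $M$, let $a(M)$ be the largest degree in which some local cohomology module $H^i_{\fm}(M)$ is non-zero, where $\fm:=S^K_+$. Set $a(0):=-\infty$. If $L\le K$ and $M$ is an $S^L$-module, computing over $S^L$ gives the same number. If $f$ is homogeneous of positive degree and is not a zero divisor on $M$, then
\begin{equation}\label{ainv}
a(M/fM)=a(M)+\deg(f).
\end{equation}
This follows from the long exact sequence in local cohomology, because $f$ annihilates the classes of degree $a(M)$.

The next lemma is a form of Symonds' regularity theorem \cite{sym:reg}, and the method of proof is adapted from his paper \cite{sym:cech}. We give a full proof of the statement that we need.

\begin{lemma}\label{vanlem}
For every $\field K$-module $W$:

\noindent (i) $a((S\otimes W)^K)\le-n$;

\noindent (ii) $(S^\flat\otimes W)[K]$ is zero in degrees greater than $Q-n$.
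\end{lemma}
\begin{proof}
We use induction on $|K|$. If $K=1$, then $a(S)=-n$, $S^\flat=\field$ and $Q=n$, so both statements hold. Suppose $K\ne1$ and put $\ov S:=S/(N_1,\ldots,N_e)$. By Lemma~\ref{declem}, $\ov S\cong S^\flat$ as graded $\field K$-modules. The same lemma shows that, for $L\le K$, the $N_i$ form a regular sequence on $(S\otimes W)^L$ with quotient $(\ov S\otimes W)^L$. Thus \eqref{ainv} gives
\begin{equation}\label{shift}
a((\ov S\otimes W)^L)=a((S\otimes W)^L)+Q.
\end{equation}

Choose homogeneous generators $f_1,\ldots,f_k$ for the ideal $\sum_{L<K}\Tr_L^K(S^L)$ of $S^K$, each of the form $\Tr_L^K(h)$ with $h$ homogeneous. Their common zeros lie in $V^K$ (see \cite{fl:trace}). Indeed, if $v$ has stabiliser $L<K$, take $h\in S$ with value $1$ at $v$ and value $0$ on the rest of the orbit; then $\Tr_L^K(\prod_{g\in L}gh)$ has value $1$ at $v$. Hence the $f_\nu$ and the $N_i$ vanish simultaneously only at the origin. Let $C^\bullet$ be the \v Cech complex of $\ov S$ with respect to $f_1,\ldots,f_k$, with $C^0=\ov S$. Inverting an invariant commutes with taking fixed points, and the $N_i$ annihilate $\ov S$. Therefore, for $L\le K$, the complex $(C^\bullet\otimes W)^L$ computes $H^\bullet_{\fm}((\ov S\otimes W)^L)$.

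Fix a degree $\ell>Q-n$. By \eqref{shift} and the induction hypothesis,
\begin{equation}\label{exact}
(C^\bullet_\ell\otimes W')^L\text{ is exact for all $L<K$ and all $\field K$-modules $W'$.}
\end{equation}
Let $E:=\bigoplus_{L<K}\field[K/L]$, a sum of permutation modules, and let $\epsilon:E\to\field$ send every coset to $1$. The modules $E^{\otimes j}$, for $j\ge0$, form a complex whose differential is the alternating sum of the maps which apply $\epsilon$ to one factor. Consider the double complex
$$D^{i,j}:=(C^i_\ell\otimes W\otimes E^{\otimes j})^K\qquad(0\le i\le k,\ j\ge0),$$
with $D^{i,j}$ in total degree $i-j$. For every $\field K$-module $U$ there is a natural isomorphism $(U\otimes\field[K/L])^K\cong U^L$, under which $\epsilon$ becomes $\Tr_L^K$. Hence, by \eqref{exact}, the complex $D^{\bullet,j}$ is exact for $j\ge1$.

We claim that $D^{i,\bullet}$ is exact for $i\ge1$. For $L<K$, the map $\eta_L(\xi):=[L]\otimes\xi$ is an $L$-equivariant contracting homotopy for $E^{\otimes\bullet}$, where $[L]\in\field[K/L]$ is the trivial coset. The module $C^i$ is a direct sum of localisations of $\ov S$, and on each of them some $f_\nu=\Tr_L^K(h)$ is invertible. On the corresponding summand,
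$$\sum_{g\in K/L}\frac{gh}{f_\nu}\otimes1\otimes g\eta_Lg^{-1}$$
is a $K$-equivariant contracting homotopy which preserves $\ell$. This proves the claim.

The total complex therefore has the same cohomology as $D^{0,\bullet}$, which lies in non-positive total degrees. It also has the same cohomology as $D^{\bullet,0}$, which lies in non-negative total degrees. So the cohomology vanishes outside degree zero. By \eqref{exact} with $L=1$, the map $C^0_\ell\to C^1_\ell$ is injective, and the cohomology vanishes in degree zero as well. The exactness of $D^{\bullet,0}$ for all $\ell>Q-n$, together with \eqref{shift}, gives (i). The cokernel of $D^{0,1}\to D^{0,0}$ is $(\ov S_\ell\otimes W)[K]$, so the exactness of $D^{0,\bullet}$ gives (ii).
\end{proof}

\begin{lemma}\label{genlem}
With $A$, $t$ and $W$ as in Theorem~\ref{covthm}, the $A$-module $(S\otimes W)[K]$ is generated in degrees at most $t-(n-e)$.
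\end{lemma}
\begin{proof}
Since $A\subseteq S^K$, the image of $A$ in $\field[V^K]$ lies in $B$. By Lemma~\ref{addlem}, $\field[V^K]$ is a free $B$-module with a homogeneous basis whose largest degree is $Q-e$. Therefore
$$\td(B/A_+B)+Q-e=\td\left(\field[V^K]/A_+\field[V^K]\right)\le t.$$
By the graded Nakayama lemma, $B$ is generated as an $A$-module in degrees at most $t-Q+e$.

Let $M^{(j)}$ be the image of $(J^j\otimes W)^K$ in $(S\otimes W)[K]$. This is an $S^K$-submodule. By Lemma~\ref{declem}, it is generated over $\field[N]$ by the image of $(S^\flat_{(j)}\otimes W)^K$. By Lemma~\ref{vanlem}(ii), that image is zero in degrees greater than $Q-n$. Thus $M^{(j)}$ is generated over $\field[N]$ in degrees at most $Q-n$, and $M^{(j)}=0$ for $j>Q-n$. The ideal $J\cap S^K$ annihilates $M^{(j)}/M^{(j+1)}$, so this quotient is a $B$-module generated in degrees at most $Q-n$. It is therefore generated over $A$ in degrees at most $(Q-n)+(t-Q+e)$. The same bound follows for $M^{(0)}=(S\otimes W)[K]$.
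\end{proof}

We can now finish the proof of Theorem~\ref{covthm}. Relative transfers are $A$-linear and preserve degrees. Hence Lemma~\ref{genlem} and induction on $|K|$ show that $(S\otimes W)^K$ is generated over $A$ in degrees at most $t$ for every $K\le P$. Since $[G:P]$ is non-zero in $\field$, the map $\Tr_P^G:(S\otimes W)^P\to(S\otimes W)^G$ is surjective, and the theorem follows.

\section{The Noether number of an arbitrary representation}\label{noethsec}

In this section we apply Theorem~\ref{covthm} to two choices of the subalgebra $A$.

\begin{theorem}\label{mainthm}
Suppose that $p$ divides $|G|$. Let $P$ be a Sylow $p$-subgroup, of order $p^r$, and let $d=\dim V^P$.

\noindent (i) $\td(\field[V]_G)\le|G|-2+w(V)$ and $\beta(V)\le\max\{|G|,|G|-2+w(V)\}$.

\noindent (ii) If $(p,d)\ne(2,1)$, then both $\td(\field[V]_G)$ and $\beta(V)$ are at most
$$|G|-|P|+\tau(r,d).$$
In each case, the bound given for the top degree also bounds the degrees of minimal generators for every $S^G$-module $(S\otimes W)^G$.
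\end{theorem}
\begin{proof}
Let $A$ be the subalgebra generated by the invariants of degree at most $|G|$. Then $A_+S=\low_G$, and Theorem~\ref{topthm} bounds $t:=\td(S/\low_G)$. We have $\td(\field[V]_G)\le t$. By Theorem~\ref{covthm}, every module $(S\otimes W)^G$ is generated over $A$ in degrees at most $t$. Taking $W=\field$ gives $\beta(V)\le\max\{|G|,t\}$. For (ii), it remains to observe that $\tau(r,d)\ge p^r$ whenever $r\ge1$ and $(p,d)\ne(2,1)$.
\end{proof}

\begin{corollary}\label{symcor}
For every representation of a finite group $G$,
$$\beta(V)\le|G|+\sum_{1\ne g\in P}\dim V^g.$$
If $V$ is faithful, then $\beta(V)\le\max\{|G|,\ |G|-2+(n-1)(|P|-1)\}$.
\end{corollary}
\begin{proof}
If $P=1$, then Lemma~\ref{sylowlem} gives $\td(S/\low_G)\le|G|-1$, and the preceding proof gives $\beta(V)\le|G|$. Otherwise we use Theorem~\ref{mainthm}(i). For $g\in L_i\setminus L_{i-1}$ we have $V^{L_i}\subseteq V^g$, so $w(V)\le\sum_{1\ne g\in P}\dim V^g$. If $V$ is faithful, each term is at most $n-1$.
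\end{proof}

\begin{remark}
Suppose that $G=P$ and that all non-trivial subgroups have the same fixed space. Then $|G|-2+w(V)=d(|G|-1)+|G|-2$. For $G=\zp$ this is the bound $d(p-1)+p-2$ from \cite{fssw}. For $d=1$ it is $2|G|-3$, which Elmer \cite{elmer} obtained for certain symmetric powers of two dimensional representations of elementary abelian groups. The case $(p,d)=(2,1)$ has to be excluded from Theorem~\ref{mainthm}(ii): the regular representation of ${\bf Z}/2$ has Noether number $2$, while $\tau(1,1)=1$.
\end{remark}

\begin{theorem}\label{plusone}
For every representation of a finite group $G$,
$$\beta(V)\le\td(\field[V]_G)+1\le\beta(V\oplus\field G).$$
\end{theorem}
\begin{proof}
Put $t:=\td(\field[V]_G)$. The Hilbert ideal contains $S_{t+1}$, so it is generated by invariants of degree at most $t+1$. Applying Theorem~\ref{covthm} to the algebra generated by these invariants gives the first inequality.

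For the second we follow the non-modular argument of Cziszter \& Domokos \cite{cd}. The invariants of $V\oplus\field G$ which are linear in the variables from $\field G$ form the $S^G$-module $(S\otimes(\field G)^*)^G\cong S$. Modulo decomposable invariants, this module becomes $\field[V]_G$ with degrees raised by one. Hence there is an indecomposable invariant of degree $t+1$.
\end{proof}

\begin{remark}
Wehlau \cite{wehlau} conjectured that $\beta(U)\le\beta(V)$ whenever $U$ is a submodule of $V$. Anwar \cite{anwar} has recently given a counterexample. However, $\field[U]_G$ is a quotient of $\field[V]_G$, so Theorem~\ref{plusone} shows that $\beta(U)\le\beta(V\oplus\field G)$ always holds.
\end{remark}

\section{The top degree and the Noether number of $m\field G$}\label{freesec}

In this section $p$ divides $|G|$ and $V=m\field G$. Thus $d=m[G:P]$, and $V\cong d\field P$ as an $\field P$-module.

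\begin{theorem}\label{lowthm}
Let $V=m\field G$.

\noindent (i) $\td(\field[V]_G)\ge\tau(r,d)$.

\noindent (ii) If $p$ is odd, then $\beta(V)\ge\tau(r,d)$.

\noindent (iii) If $p=2$, and either $m\ge2$ or $G=P$, then $\beta(V)\ge\tau(r,d)-1$.
\end{theorem}

Combining this with Theorem~\ref{mainthm}(ii) gives the following.

\begin{corollary}\label{exactcor}
Let $G$ be any group of order $p^r>1$. If $p$ is odd, then for all $m\ge1$,
$$\beta(m\field G)=\td(\field[m\field G]_G)=mr(p^r-p^{r-1})+(p-2)\frac{p^r-1}{p-1}.$$
This is the largest Noether number of a representation of $G$ with an $m$ dimensional fixed space. If $p=2$ and $m\ge2$, then $\td(\field[m\field G]_G)=mr2^{r-1}$, and $\beta(m\field G)$ is either $mr2^{r-1}$ or $mr2^{r-1}-1$.
\end{corollary}

The proof of Theorem~\ref{lowthm} takes up the remainder of the section. Fix a subgroup $K=\langle\sigma\rangle$ of order $p$ in the centre of $P$. We begin by choosing representatives for the right cosets of $K$. When $K$ is normal in $G$, any choice will do.

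\begin{lemma}\label{translem}
There is a right transversal for $K$ in $G$ which is not a right transversal for any other conjugate of $K$.
\end{lemma}
\begin{proof}
Put $k:=[G:K]$, so that $K$ has $p^k$ transversals. Let $K'\ne K$ be a conjugate. Form the bipartite graph with an edge from $Kg$ to $K'g$ for each $g\in G$. It is $p$-regular, and it is simple because $K\cap K'=1$. Its perfect matchings are the common transversals of $K$ and $K'$. By Br\`egman's theorem \cite{bregman}, a simple $p$-regular bipartite graph with $k$ vertices on each side has at most $(p!)^{k/p}$ perfect matchings. Now $(p!)^{1/p}\le p/\sqrt2$. This is an equality for $p=2$, and follows from $(p!)^{1/p}\le(p+1)/2$ for $p\ge3$. There are at most $k-1$ choices for $K'$, and $k-1<2^{k/2}$. Hence fewer than $p^k$ transversals are excluded.
\end{proof}

Let $\Omega$ be the disjoint union of $m$ copies of $G$, with $G$ acting by left multiplication. Choose a basis $\{X_a\mid a\in\Omega\}$ for $V^*$ with $gX_a=X_{ga}$. Using the transversal from Lemma~\ref{translem} in every copy, we obtain representatives $a_1,\ldots,a_e$ for the $K$-orbits $O_1,\ldots,O_e$ in $\Omega$, where $e=dp^{r-1}$. Put $N_i:=\prod_{a\in O_i}X_a$ and $\field[N]:=\field[N_1,\ldots,N_e]$, and write $\Tr$ for $\Tr_1^K$. The group $K$ permutes the monomials of $S$, and the fixed monomials are the products of the $N_i$. Therefore
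\begin{equation}\label{perm}
S^K=\field[N]\oplus\Tr(S)\qquad\text{and}\qquad\ker(\Tr)=\field[N]\oplus(\sigma-1)S.
\end{equation}

Let $\Lambda:=\field[y,z_1,\ldots,z_e]/(y^{p-1})$, with generators in degree one. Define an algebra epimorphism $\theta:S\to\Lambda$ by
$$\theta(X_{\sigma^ja_1}):=z_1+jy,\qquad\theta(X_{\sigma^ja_i}):=z_i\quad(i>1).$$
Let $\sigma$ act on $\Lambda$ by sending $z_1$ to $z_1+y$ and fixing the other generators. Then $\theta$ is $K$-equivariant. The algebra $\Lambda$ is a free module over $B:=\field[z_1^p,\ldots,z_e^p]$, with a basis given by the monomial factors of $y^{p-2}(z_1\cdots z_e)^{p-1}$. The degree of this monomial is $h:=e(p-1)+p-2$. A direct calculation gives
\begin{equation}\label{rec}
\tau(r,d)=h+p\,\tau(r-1,d).
\end{equation}

\begin{lemma}\label{thetalem}
We have $\theta(\Tr(S))=0$ and $\theta(N_i)=z_i^p$, so that $\theta(S^K)=B$. Moreover, with $\ov P:=P/K$,
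$$\td\left(B/\theta(S^G_+)B\right)\ge p\cdot\td\left(\field[d\field\ov P]_{\ov P}\right).$$
\end{lemma}
\begin{proof}
Since $y^{p-1}=0$, for $f\in\Lambda$ the element $\sigma^jf$ is a polynomial in $j$ of degree at most $p-2$. Its sum over $j\in{\bf F}_p$ is therefore zero. Also $\theta(N_1)=z_1^p-z_1y^{p-1}=z_1^p$, and clearly $\theta(N_i)=z_i^p$ for $i>1$.

The group $P$ preserves both summands of $S^K$ in \eqref{perm}, and $\ov P$ permutes the $N_i$ freely, with $d$ orbits. Let $\ov P$ permute the $z_i^p$ in the same way. Then $\theta:S^K\to B$ is $P$-equivariant, so $\theta(S^G_+)\subseteq B^{\ov P}_+$. The algebra $B$ with this action is $\field[d\field\ov P]$ with degrees multiplied by $p$. The inequality follows.
\end{proof}

We prove Theorem~\ref{lowthm}(i) by induction on $r$. The corresponding statement for the trivial group holds because $\tau(0,d)=0$. Lemma~\ref{thetalem} and the induction hypothesis give
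\begin{equation}\label{Btop}
\td\left(B/\theta(S^G_+)B\right)\ge p\,\tau(r-1,d).
\end{equation}
The algebra $\Lambda/\theta(S^G_+)\Lambda$ is a quotient of $\field[V]_G$. It is free over $B/\theta(S^G_+)B$, with a basis element of degree $h$. Part (i) now follows from \eqref{rec}.

For parts (ii) and (iii) we detect indecomposable invariants with a derivation. If $p=2$ and $e=1$, then $\tau(r,d)=1$ and there is nothing to prove, so we exclude this case. Define
$$\omega:=\begin{cases}y^{p-2}(z_1\cdots z_e)^{p-1}&\text{if $p$ is odd,}\\ z_2\cdots z_e&\text{if $p=2$.}\end{cases}$$
Then $\omega\ne1$. For $f\in S$, let $\pi(f)\in B$ be the coefficient of $\omega$ when $\theta(f)$ is written in the monomial basis for $\Lambda$ over $B$. Note that $\pi(ff')=\pi(f)\theta(f')$ whenever $\theta(f')\in B$.

\begin{lemma}\label{derlem}
There is a linear map $\partial:S^K\to B$ with $\partial(\field[N])=0$ and $\partial(\Tr(f))=\pi(f)$ for all $f\in S$. It lowers degrees by $\deg(\omega)$, and
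$$\partial(vv')=\theta(v)\partial(v')+\theta(v')\partial(v)\qquad\text{for all }v,v'\in S^K.$$
\end{lemma}
\begin{proof}
By \eqref{perm}, the map is well defined provided that $\pi(\field[N])=0$ and $\pi\sigma=\pi$. The first condition holds because $\omega\ne1$. For $p=2$, the second holds because $\sigma$ acts trivially on $\Lambda$. For $p$ odd, $\sigma$ is $B$-linear and preserves the graded vector space spanned by the basis monomials. The top component of this space is spanned by $\omega$, and $\sigma\omega=\omega$. Hence again $\pi\sigma=\pi$.

Write $v=c+\Tr(f)$ and $v'=c'+\Tr(f')$ with $c,c'\in\field[N]$. Then
$$vv'=cc'+\Tr\left(cf'+c'f+f\Tr(f')\right).$$
Since $\theta$ vanishes on $\Tr(S)$, we get $\partial(vv')=\theta(c)\pi(f')+\theta(c')\pi(f)$. This is the stated formula.
\end{proof}

\begin{lemma}\label{surjlem}
Under the hypotheses of Theorem~\ref{lowthm}(ii) or (iii), $\partial(S^G)=B$.
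\end{lemma}
\begin{proof}
Define the monomial
$$u:=\begin{cases}X_{\sigma a_1}^{p-2}(X_{a_1}\cdots X_{a_e})^{p-1}&\text{if $p$ is odd,}\\ X_{a_2}\cdots X_{a_e}&\text{if $p=2$.}\end{cases}$$
Then $\deg(u)=\deg(\omega)$ and $\pi(u)=1$. We claim that $\pi(gu)=0$ for $g\in G\setminus K$.

Define the multidegree of a monomial of $S$ to be the list of its degrees in the variables from $O_1,\ldots,O_e$. If we give $z_i$ the multidegree of $X_{a_i}$ and $y$ the multidegree of $z_1$, then $\theta$ preserves multidegrees. The element $\pi(gu)$ is a scalar, so it is zero unless $gu$ has the same multidegree as $u$. That multidegree is $(2p-3,p-1,\ldots,p-1)$ for $p$ odd and $(0,1,\ldots,1)$ for $p=2$. In both cases the first entry differs from all the others, and every entry is less than $2p-2$.

Suppose that $g\notin K$ normalises $K$. Then $g$ permutes the $O_i$, and $gO_1\ne O_1$ because $G$ acts freely on $\Omega$. Hence $gu$ and $u$ have different multidegrees. Now suppose that $K':=g^{-1}Kg\ne K$. Then $G\ne P$, so either $p$ is odd or $m\ge2$. Thus there is a copy of $G$ in $\Omega$ such that $X_{a_i}^{p-1}$ divides $u$ for every $a_i$ in that copy. By Lemma~\ref{translem}, two of these $a_i$ lie in the same $K'$-orbit. Therefore $gu$ has degree at least $2p-2$ in the variables from some $K$-orbit. This proves the claim.

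For $f\in S$ and $g\in G$ we have $\theta(gf)^p\in B$, since $y^p=0$. Summing over a right transversal for $K$ which contains $1$, we obtain
$$\partial\left(\Tr_1^G(uf^p)\right)=\sum_{g\in K\backslash G}\pi\left(g(uf^p)\right)=\sum_{g\in K\backslash G}\pi(gu)\,\theta(gf)^p=\theta(f)^p.$$
These elements span $B$.
\end{proof}

Let $v_1,\ldots,v_k$ be homogeneous algebra generators for $S^G$, of degrees at most $\beta(V)$. By Lemmas~\ref{derlem} and \ref{surjlem}, the elements $\partial(v_1),\ldots,\partial(v_k)$ generate $B$ as a module over $\theta(S^G)$. Their degrees are at most $\beta(V)-\deg(\omega)$. Thus \eqref{Btop} gives
$$\beta(V)\ge\deg(\omega)+p\,\tau(r-1,d).$$
The degree of $\omega$ is $h$ for $p$ odd and $h-1$ for $p=2$. Parts (ii) and (iii) now follow from \eqref{rec}, and the proof of Theorem~\ref{lowthm} is complete.

\begin{remark}
For every prime $p$ and every finite group $G$, Theorems~\ref{mainthm} and \ref{lowthm} give
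$$\lim_{m\to\infty}\frac{\beta(m\field G)}{m}=\lim_{m\to\infty}\frac{\td(\field[m\field G]_G)}{m}=r\left(1-\frac1p\right)|G|.$$
Thus the coefficient of $d$ in Theorem~\ref{mainthm}(ii) cannot be lowered for any group. For the regular representation of a group of order $2^r\ge4$, we have $w(V)=r2^{r-1}$. In this case we obtain only
$$r2^{r-1}-1\le\beta(\field G)\le r2^{r-1}+2^r-2.$$
\end{remark}

\begin{remark}
For $G={\bf Z}/3$ and $m=2,3$, Corollary~\ref{exactcor} gives the Noether numbers $5$ and $7$. These agree with the MAGMA calculations reported in \cite{ss}. In characteristic $3$, the regular representation has Noether number $16$ for both groups of order $9$, and $67$ for all five groups of order $27$. G\"obel's bound gives $36$ and $351$ respectively.
\end{remark}

\end{document}
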